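\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\btwo}{\mathbf{2}}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hereditary counting in hypergraphs via covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Allen, Davies and Skokan that accurate counts of small complexes in a sparse hypergraph imply typically hereditary counting. The proof follows a single number for each bad event, the least weight of a cover of that event. We also give short proofs of their counting, embedding and regularity inheritance lemmas.
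\end{abstract}

\maketitle

\section{Introduction}

A large hypergraph $H$ of bounded degree is easy to embed one vertex at a time, provided that the host still looks random after every step. For a sparse host $\Gam$, what one can usually verify is much less: each small complex appears about as often as it would in a random hypergraph. Allen, Davies and Skokan~\cite{ADS} showed that this is enough. Their first main theorem says that such counts imply \emph{typically hereditary counting} (THC), meaning that small complexes can still be counted after passing to the link of a typical vertex, then to a typical link of that link, and so on. The error does not grow with the number of links taken.

Our purpose is to give a simpler proof of this theorem, stated below as Theorem~\ref{thm:THC}, under the same hypotheses. The proof needs a second moment calculation, one inequality about covers, and Markov's inequality.

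\subsection{Regular subgraphs of sparse hypergraphs}

THC is used in~\cite{ADS} to prove a counting lemma and an embedding lemma for regular subgraphs of $\Gam$, by way of a regularity inheritance lemma. We reprove these three results too, by a separate argument and from somewhat weaker hypotheses. Here the simplification comes from replacing $\Gam$ by its regular subgraph a few edges of $H$ at a time, while recording only the counts of octahedra. Inheritance then follows from Markov's inequality. All our proofs are self-contained. We do not revisit the regularity lemma of~\cite{ADS} or its result on random hypergraphs.

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:THC} that we know is in~\cite[Section~4.1]{ADS}, and we keep its outline. Bad events are found by a second moment argument, their weights may grow by a bounded factor a bounded number of times, and a bad tuple may be traded for one of its subsets. That proof carries along a system of large and small bad sets, which are pruned and merged at each step, with two parameters to account for these operations. We replace this system by a minimum over covers, which depends only on the current link, and we make the trade by a rule that looks only at degrees (Lemma~\ref{lem:step}).

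Keeping conditional weights of bad events small goes back to Erd\H{o}s and Selfridge~\cite{ES}, and Conlon, Fox and Sudakov~\cite{CFS} embed bounded-degree hypergraphs in dense hosts in a similar spirit. Our cost of a cover is a weighted version of the quantity behind Talagrand's small families~\cite{Tal}.

The dense counting lemma is due to Gowers~\cite{Gow} and to Nagle, R\"odl and Schacht~\cite{NRS}, and a dense embedding lemma to Cooley, Fountoulakis, K\"uhn and Osthus~\cite{CFKO}. Conlon, Fox and Zhao~\cite{CFZ} proved a sparse counting lemma from counts in the $2$-blow-up of $H$, also using second moments of degrees. Our Lemmas~\ref{lem:reg} and~\ref{lem:slice} adapt arguments from~\cite[Sections~7.2 and~7.3]{ADS}. What we add is that slicing, applied to all the parts at once, already proves the counting lemma. The chain of intermediate hypergraphs, and the indexing of errors by the number of embedded neighbours, are also taken from~\cite{ADS}. For later blow-up lemmas based on counts of small complexes, see~\cite{ABDHS,Hng}.

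\subsection{Organisation}

Section~\ref{sec:main} contains definitions and statements. We motivate covers in Section~\ref{sec:sketch} and prove Theorem~\ref{thm:THC} in Section~\ref{sec:THC}. Sections~\ref{sec:oct} and~\ref{sec:count}, which that proof does not use, treat regular subgraphs.

\section{Main concepts and results}\label{sec:main}

\subsection{Complexes, weighted hypergraphs, and links}

Fix disjoint, non-empty, finite \emph{parts} $V_j$, indexed by a finite ordered set $J$. A \emph{tuple} is a set $y$ with at most one vertex in each part, and its \emph{type} $\tau(y)\subseteq J$ lists the parts it meets. We write $V_e$ for the set of tuples of type $e$, and $y|_S$ for the set of vertices of $y$ with types in $S$. A \emph{hypergraph} $\Gam$ gives each tuple $y$, including $\emptyset$, a weight $\gam(y)\ge0$. It is a \emph{$k$-graph} if all tuples of size greater than $k$ have weight $1$.

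A \emph{complex} is a non-empty down-closed family of subsets, called edges, of a finite vertex set. It is a \emph{$k$-complex} if no edge has more than $k$ vertices. Our complexes are $J$-partite: each vertex has a type in $J$, and the vertices of an edge have distinct types. The \emph{count} of a complex $R$ is
\[
\Gam(R):=\Ee\prod_{e\in R}\gam\big(\psi(e)\big)\,,
\]
where $\psi$ sends each vertex independently to a uniformly random vertex of the part of its type.

A \emph{density graph} $\cP$ is a hypergraph with parts of size one, that is, a function $p$ on subsets of $J$. As densities serve as denominators, we take them to be positive.\footnote{Nothing is lost by this. If $p(f)=0$, then the counting hypotheses force $\prod_{z\subseteq y}\gam(z)=0$ for all $y\in V_f$. Every count involving an edge of type $f$ then vanishes, as predicted, and the types containing $f$ can be discarded.}
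For $v\in V_j$, the \emph{link} $\Gam_v$ is the hypergraph on the other parts with weights $\gam_v(y):=\gam(y)\gam(y\cup\{v\})$. This also defines $\cP_j$. For $U\subseteq V_j$ we put $\|U\|_\Gam:=|V_j|^{-1}\sum_{v\in U}\gam(v)$.

Throughout, $H$ is a $k$-complex on the vertex set $J$, and $H^{(2)}$ is the graph formed by its edges of size two. We write $N(j)$ for the neighbourhood of $j$ in $H^{(2)}$, and $N[S]$ for the set $S$ together with all its neighbours. A hypergraph \emph{lives on $H$} if every tuple whose type is not in $H$ has weight $1$.

\subsection{Pseudorandomness for the majorising hypergraph}

\begin{definition}[{\cite[Definition~2]{ADS}}]
A $k$-graph $\Gam$ is an \emph{$(\eta,c^*)$-THC graph} with density graph $\cP$ if it satisfies both of the following.
\begin{enumerate}[label=\textup{(THC\arabic*)},leftmargin=*]
\item\label{thc1} Every $k$-complex $R$ with at most $c^*$ vertices, at most $4$ of each type, has $\Gam(R)=\big(1\pm v(R)\eta\big)\frac{\gam(\emptyset)}{p(\emptyset)}\cP(R)$.
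\item\label{thc2} If $|J|\ge2$ and $j=\min J$, then the set $V_j'$ of those $v\in V_j$ for which $\Gam_v$ is an $(\eta,c^*)$-THC graph with density graph $\cP_j$ has $\|V'_j\|_\Gam\ge(1-\eta)\|V_j\|_\Gam$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~3]{ADS}}]\label{thm:THC}
Given $\Delta,k\ge2$, $c^*\ge\Delta+2$ and $0<\eta'<1/2$, there is $\eta_0>0$ with the following property. Let $0<\eta<\eta_0$, let $H^{(2)}$ have maximum degree at most $\Delta$, let $\Gam$ be a $k$-graph living on $H$, and let $\cP$ be a density graph. If
\[
\Gam(F)=(1\pm\eta)\tfrac{\gam(\emptyset)}{p(\emptyset)}\cP(F)
\]
for every $k$-complex $F$ with at most $(\Delta+2)c^*$ vertices, then $\Gam$ is an $(\eta',c^*)$-THC graph.
\end{theorem}

As in the proof in~\cite{ADS}, the density graph in the conclusion agrees with $\cP$ on $H$ and equals $1$ elsewhere. The hypothesis also holds for this density graph, as one sees by applying it to the edges of $F$ whose types lie in $H$. So we assume from now on that $\cP$ lives on $H$.

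\subsection{Regularity, counting and embedding}

For $\ba\in\{0,1,2\}^K$ with $K\subseteq J$, the \emph{octahedron} $O(\ba)$ has $a_j$ vertices of each type $j\in K$, and every set of vertices with distinct types is an edge. Let $\cG\le\Gam$ be hypergraphs with $\ell$ parts which agree on tuples of size less than $\ell$. Following~\cite{ADS}, we call $\cG$ \emph{$(\eps,d)$-regular} with respect to $\Gam$ if
\[
\cG\big(O(\bone)\big)=(d\pm\eps)\Gam\big(O(\bone)\big)\qquad\text{and}\qquad
\cG\big(O(\btwo)\big)\le\big(d^{2^\ell}+\eps\big)\Gam\big(O(\btwo)\big)\,.
\]
We write $\cG[e]$ for the restriction of $\cG$ to the parts indexed by $e$.

The next two theorems share a setting. We have $\eta_k\in(0,1)$ and $d_1,\dots,d_k\in(0,1]$. The $k$-graphs $\cG\le\Gam$ and the density graphs $\cD$ and $\cP$ all live on $H$. For each $e\in H$ of size $\ell\ge1$ we have $d(e)\ge d_\ell$, and $\cG[e]$ is $(\eps_\ell,d(e))$-regular with respect to the hypergraph obtained from it by giving $V_e$ the weights of $\Gam$. The predicted count of $H$ is
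\[
\Pi:=\tfrac{g(\emptyset)}{d(\emptyset)p(\emptyset)}\cD(H)\cP(H)\,.
\]

\begin{theorem}[Counting lemma]\label{thm:count}
Let $m=v(H)$. Suppose that $\eta_0\ll d_1,\dots,d_k,\eta_k,1/m$ and that $\eps_\ell\ll d_\ell,\dots,d_k,\eta_k,1/m$ for each $\ell$. If $\Gam$ is an $(\eta_0,m+k+1)$-THC graph with density graph $\cP$, then $\cG(H)=(1\pm\eta_k)\Pi$.
\end{theorem}

\begin{theorem}[Embedding lemma]\label{thm:embed}
Let $H^{(2)}$ have maximum degree at most $\Delta$. Suppose that $\eta_0\ll d_1,\dots,d_k,\eta_k,1/\Delta$ and that $\eps_\ell\ll d_\ell,\dots,d_k,\eta_k,1/\Delta$ for each $\ell$. If $\Gam$ is an $(\eta_0,2k+2)$-THC graph with density graph $\cP$, then $\cG(H)\ge(1-\eta_k)^{v(H)}\Pi$.
\end{theorem}

Here $\ll$ means `sufficiently small in terms of $k$ and'. These statements imply~\cite[Theorems~6 and~7]{ADS}, where the second THC parameter is $\max\{2m-1,4k^2+k\}$ and $4k^2+k$ respectively. There, several vertices of $H$ may share a part. One reduces to our setting by giving each vertex its own copy of its part and putting weight $1$ on types outside $H$. This changes neither $\cG(H)$ nor the regularity of the edges of $H$, and the THC hypothesis of~\cite{ADS} is imposed on the resulting hypergraph.

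\subsection{Regularity inheritance}

The following is~\cite[Lemma~8]{ADS}, with fewer counting hypotheses and a weaker condition on the constants.

\begin{lemma}\label{lem:inherit}
Let $k\ge1$, $0<d_0\le1$ and $d,d'\ge d_0$, and let $\eps,\eps',\eta>0$ satisfy
\[
\min\{\eps',1\}\ge2^{10k}(\eps+\eta)^{1/8}d_0^{-2^{k-1}}\,.
\]
Let $K=\{0,\dots,k\}$, and let $\cG\le\Gam$ be hypergraphs with parts $V_0,\dots,V_k$ which agree outside $V_{[k]}\cup V_K$. Suppose that
\begin{enumerate}[\upshape(i)]
\item $\Gam(O(\ba))=(1\pm\eta)\frac{\gam(\emptyset)}{p(\emptyset)}\cP(O(\ba))$ for all $\ba\in\{0,1,2\}^K$;
\item giving $V_K$ the weights of $\cG$ turns $\Gam$ into an $(\eps,d')$-regular subgraph of $\Gam$;
\item on the parts $V_1,\dots,V_k$, the hypergraph $\cG$ is $(\eps,d)$-regular with respect to $\Gam$.
\end{enumerate}
Then $\cG_v$ is $(\eps',dd')$-regular with respect to $\Gam_v$ for all $v$ in a set $V_0'\subseteq V_0$ with $\|V'_0\|_\Gam\ge(1-\eps')\|V_0\|_\Gam$.
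\end{lemma}

\subsection{Normalised weights}\label{sec:norm}

All the statements above are trivial if $\gam(\emptyset)=0$ or $g(\emptyset)=0$, so we exclude these cases. A \emph{weighting} is a hypergraph $w$ with $w(\emptyset)=1$. The \emph{normalisation} of $\Gam$ is the weighting with $w(y):=\gam(y)/p(\tau(y))$ for $y\ne\emptyset$. The \emph{mass} of a tuple $y$ is
\[
\mu(y):=\frac1{|V_{\tau(y)}|}\prod_{z\subseteq y}w(z)\,,
\]
so $\mu(\emptyset)=1$. The mass of a set of tuples is the sum of their masses. For a tuple $x$, we define a weighting $w^x$ on the parts outside $\tau(x)$ by $w^x(y):=\prod_{z\subseteq x}w(z\cup y)$ for $y\neq\emptyset$, and write $\mu^x$ for its mass function. For tuples with disjoint types we have $(w^x)^y=w^{x\cup y}$ and
\begin{equation}\label{eq:chain}
\mu(x\cup y)=\mu(x)\mu^x(y)\,.
\end{equation}

Suppose that $w$ lives on $H$. Then so does $w^x$, and $w^x(y)$ depends on $x$ only through $x|_{N[\tau(y)]}$. Edges of a complex whose types are not in $H$ do not affect its count, and \emph{we always delete them}. In particular every complex becomes a $k$-complex. Note also that the count of a complex in a weighting is the product of the counts of its connected components.

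Let $x$ have type $T$, and let $\Gam_x$ and $\cP_T$ be the iterated links. For $U\subseteq V_j$, the definitions give
\[
\Gam_x(R)=\tfrac{\gam_x(\emptyset)}{p_T(\emptyset)}\cP_T(R)\,w^x(R)\qquad\text{and}\qquad\|U\|_{\Gam_x}=p_T(j)\,\mu^x(U)\,.
\]
So, for $\Gam_x$, property~\ref{thc1} reads $w^x(R)=1\pm v(R)\eta$, and the inequality in~\ref{thc2} reads $\mu^x(V_j')\ge(1-\eta)\mu^x(V_j)$. (Property~\ref{thc1} is void if $\gam_x(\emptyset)=0$, but this case is avoided by ignoring vertices of mass zero.)

\section{A sketch of the argument}\label{sec:sketch}

The count of a small complex in a link depends only on the images of a bounded set $Y$ of embedded neighbours, and it is wrong only on a set $B\subseteq V_Y$ of small mass. To steer the embedding away from $B$, it is natural to track the mass of $B$ in the current link. Embedding a vertex of $Y$ preserves this mass on average. Embedding a neighbour $j$ of $Y$ multiplies the mass of each $y\in B$, on average, by the normalised degree of $y$ into $V_j$. In a sparse host this degree may be enormous on $B$.

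The degree depends on at most $\Delta$ vertices of $y$, and among tuples of that size large degrees are rare. Moreover, to avoid $y$ it is enough to avoid any subset of $y$. We therefore track the cheapest family of subsets whose avoidance guarantees the avoidance of $B$.

\section{Counting implies THC}\label{sec:THC}

In this section all weightings live on $H$, and $H^{(2)}$ has maximum degree at most $\Delta$. Call $w$ \emph{$(\eps,c)$-accurate} if $w(R)=1\pm\eps$ for every complex $R$ with at most $c$ vertices.

\begin{lemma}\label{lem:moment}
Let $Y\subseteq J$, and let $R$ be a complex with types outside $Y$. If $w$ is $(\eps,|Y|+2v(R))$-accurate, then
\[
\sum_{y\in V_Y}\mu(y)\big(w^y(R)-1\big)^2\le4\eps\,.
\]
\end{lemma}

\begin{proof}
For $i=0,1,2$, let $F_i$ be the complex whose edges are the unions of a subset of $Y$ with a (possibly empty) edge from one of $i$ disjoint copies of $R$. Then $\sum_y\mu(y)w^y(R)^i=w(F_i)=1\pm\eps$. Expanding the square gives the result.
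\end{proof}

A \emph{cover} of $B\subseteq V_Y$ is a set $\cC$ of tuples, with types contained in $Y$, such that every member of $B$ contains a member of $\cC$. The \emph{cost} of $B$ is
\[
\kappa(B):=\min\{\mu(\cC):\cC\text{ is a cover of }B\}\le\mu(B)\,.
\]
For a tuple $x$, let $\kappa^x(B)$ be the cost, in the weighting $w^x$, of what remains of $B$, namely
\[
B^x:=\{y\setminus x: y\in B\text{ and }x|_Y\subseteq y\}\subseteq V_{Y\setminus\tau(x)}\,.
\]
Two facts follow directly from the definition.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item\label{c:end} If $Y\subseteq\tau(x)$, then $\kappa^x(B)$ is $1$ when $x|_Y\in B$ and $0$ otherwise.
\item\label{c:far} Adding to $x$ a vertex whose type is outside $N[Y]$ does not change $\kappa^x(B)$.
\end{enumerate}

\begin{lemma}[One-step lemma]\label{lem:step}
If $w$ is $(\eps,\Delta+2)$-accurate, then for all $j\in J$, $Y\subseteq J$ and $B\subseteq V_Y$ we have
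\[
\sum_{v\in V_j}\mu(v)\kappa^v(B)\le2\kappa(B)+2^{\Delta+3}\eps\,.
\]
\end{lemma}

\begin{proof}
For a tuple $z$ with $j\notin\tau(z)$, put $\deg(z):=\mu^z(V_j)$. This is the count in $w^z$ of a single vertex of type $j$, and it equals $\deg(z|_{N(j)})$. Take a cheapest cover of $B$, and replace each member $z$ with $j\notin\tau(z)$ and $\deg(z)>2$ by its subset $z|_{N(j)}$. The result $\cC$ is still a cover.

For $v\in V_j$, the set $B^v$ is covered by the tuples $z\setminus\{v\}$ with $v\in z\in\cC$, together with the members of $\cC$ that miss $V_j$. Hence, by~\eqref{eq:chain},
\[
\sum_{v\in V_j}\mu(v)\kappa^v(B)\le\sum_{z\in\cC,\ j\in\tau(z)}\mu(z)+\sum_{z\in\cC,\ j\notin\tau(z)}\mu(z)\deg(z)\,.
\]
The members retained from the cheapest cover contribute at most $2\kappa(B)$. The others have degree greater than $2$ and type contained in $N(j)$. Since $t\le2(t-1)^2$ for $t\ge2$, Lemma~\ref{lem:moment} bounds their contribution by
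\[
\sum_{T\subseteq N(j)}\ \sum_{z\in V_T}2\mu(z)\big(\deg(z)-1\big)^2\le2^\Delta\cdot8\eps\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:THC}]
Write $c=c^*$. The normalisation $w$ of $\Gam$ is $(\eta,(\Delta+2)c)$-accurate.

A \emph{test} is a pair $(R,Y)$, where $R$ is a connected complex with between $1$ and $c$ vertices, taken up to type-preserving isomorphism, and $Y\subseteq N[X]\setminus X$ for the set $X$ of types used by $R$. Thus $|Y|\le\Delta c$. Since $X$ is connected in $H^{(2)}$, all of $N[Y]$ lies within distance $c+1$ of each element of $X$. So there is an integer $L=L(\Delta,c)\ge1$ such that $|N[Y]|\le L$ for every test, and each $j\in J$ belongs to $N[Y]$ for at most $L$ tests. Set
\[
C:=2^{\Delta+5}L/\eta'\,,\qquad\eps:=C^{-L-1}\,,\qquad\eta_0:=\eps^3/(16c^2)\,.
\]
The \emph{bad set} of the test $(R,Y)$ is $B:=\{y\in V_Y:|w^y(R)-1|>\eps/(2c)\}$. Call a tuple $x$ \emph{good} if for every test we have
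\begin{equation}\label{eq:good}
\kappa^x(B)\le\eps\,C^{|\tau(x)\cap N[Y]|}\,.
\end{equation}

\emph{The empty tuple is good.} As $|Y|+2v(R)\le(\Delta+2)c$, Lemma~\ref{lem:moment} gives $\kappa(B)\le\mu(B)\le4\eta(2c/\eps)^2\le\eps$.

\emph{If $x$ is good, then $w^x$ is $(\eps,c)$-accurate.} Let $R$ be a connected complex with at most $c$ vertices whose set of types $X$ avoids $\tau(x)$. Consider the test $(R,Y)$ with $Y=\tau(x)\cap N[X]$. We have $\kappa^x(B)\le\eps C^L<1$, so $x|_Y\notin B$ by~\ref{c:end}. Thus $w^x(R)=w^{x|_Y}(R)=1\pm\eps/(2c)$. Any complex with at most $c$ vertices has at most $c$ components, so its count is $(1\pm\eps/(2c))^c=1\pm\eps$.

\emph{If $x$ is good and $j\notin\tau(x)$, then most $v\in V_j$ extend $x$ to a good tuple.} By~\ref{c:far} we need only consider the at most $L$ tests with $j\in N[Y]$. Fix one, and let $\beta\ge\eps$ be the right-hand side of~\eqref{eq:good}. The bound required of $x\cup\{v\}$ is $C\beta$. Since $w^x$ is $(\eps,c)$-accurate and $c\ge\Delta+2$, we can apply Lemma~\ref{lem:step} to $w^x$ and $B^x$, and obtain
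\[
\sum_{v\in V_j}\mu^x(v)\kappa^{x\cup\{v\}}(B)\le2\beta+2^{\Delta+3}\eps\le2^{\Delta+4}\beta\,.
\]
By Markov's inequality, the vertices $v$ that violate this test have $\mu^x$-mass at most $2^{\Delta+4}/C=\eta'/(2L)$. So those for which $x\cup\{v\}$ is not good have mass at most $\eta'/2\le\eta'\mu^x(V_j)$, where we used $\mu^x(V_j)\ge1-\eps\ge1/2$.

As $\eps\le\eta'$, the last two statements and downward induction on $|x|$ show that $\Gam_x$ is an $(\eta',c)$-THC graph whenever $x$ is good and $\tau(x)$ is an initial segment of $J$. Taking $x=\emptyset$ completes the proof.
\end{proof}

\section{Octahedra and the Cauchy--Schwarz inequality}\label{sec:oct}

We abbreviate $w(O(\ba))$ to $w(\ba)$, and write $\bu_j$ for the $j$th unit vector. Call $\ba\in\{0,1,2\}^K$ \emph{admissible} if its entries sum to at most $|K|+k+1$. This is no restriction when $|K|\le k+1$. Let $\err_K(w)$ be the maximum of $|w(\ba)-1|$ over admissible $\ba\in\{0,1,2\}^K$. It is monotone in $K$, and $\err_\emptyset(w)=0$.

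Suppose that $a_j=0$, and map $O(\ba)$ into the parts at random. Let $X$ be the product of the weights of its edges. Let $D$ be the average, over the images of an extra vertex of type $j$, of the product of the weights of the edges containing that vertex. Then $w(\ba+i\bu_j)=\Ee[XD^i]$ for $i=0,1,2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:convex}
w(\ba+\bu_j)^2\le w(\ba)\,w(\ba+2\bu_j)\,.
\end{equation}
We also use the \emph{defect}
\[
\delta_w(\ba,j):=w(\ba)-2w(\ba+\bu_j)+w(\ba+2\bu_j)=\Ee\big[X(D-1)^2\big]\ge0\,.
\]
For $i=1,2$ we have $|D^i-1|\le(D-1)^2+2|D-1|$. So if $w(\ba)\le2$ and $\delta_w(\ba,j)\le\delta\le4$, then Cauchy--Schwarz yields
\begin{equation}\label{eq:defect}
\Ee\big[X|D^i-1|\big]\le\delta+2\sqrt{2\delta}\le5\sqrt\delta\qquad(i=1,2)\,.
\end{equation}

\subsection{Regular subgraphs}

\begin{lemma}\label{lem:reg}
Let $1\le|e|=\ell\le k+1$, and let $w$ and $w'$ agree on all types properly contained in $e$. Suppose that $\err_e(w)\le\alpha\le1$, and that the vectors $\bone,\btwo\in\{1,2\}^e$ satisfy $w'(\bone)\ge(1-\xi)w(\bone)$ and $w'(\btwo)\le(1+\xi)w(\btwo)$, where $\xi\ge0$. Then $\err_e(w')\le2^{\ell+1}(\alpha+2\xi)$.
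\end{lemma}

\begin{proof}
Put $\beta=\alpha+2\xi$ and $f(\ba)=w'(\ba)/(1+\beta)$. Then $f(\bone)\ge1-2\beta$ and $f(\btwo)\le1$. If $\ba$ has a zero entry, then $w'(\ba)=w(\ba)=1\pm\alpha$. So for $\ba\in\{1,2\}^e$ with $a_j=1$, inequality~\eqref{eq:convex} gives $f(\ba)^2\le f(\ba+\bu_j)$. Raising entries one at a time from $\ba$ to $\btwo$ shows that $f(\ba)\le1$ for all $\ba\in\{1,2\}^e$. Raising them from $\bone$ to $\ba$ shows that $f(\ba)\ge f(\bone)^{2^\ell}\ge1-2^{\ell+1}\beta$.
\end{proof}

In our applications, $w'$ is obtained by passing to an $(\eps,d)$-regular subgraph on $V_e$ and dividing the new weights by $d$. If $d\ge d_0$ and $d_0\le1$, the hypotheses then hold with $\xi=\eps d_0^{-2^\ell}$.

For $0<d\le1$, we say that $w'$ is a \emph{$d$-thinning of $w$ at $e$} if $w'\le w/d$ on $V_e$ and $w'=w$ elsewhere.

\begin{lemma}[Slicing]\label{lem:slice}
Let $e\subseteq K$ with $1\le|e|\le k$, and let $w'$ be a $d$-thinning of $w$ at $e$. If $\err_K(w)\le\alpha\le1$, then
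\[
\err_K(w')\le\err_e(w')+10|K\setminus e|\,d^{-2^k}\sqrt\alpha\,.
\]
\end{lemma}

\begin{proof}
Take an admissible vector, and set its non-zero entries outside $e$ to zero one at a time, beginning with those equal to $2$. Consider a step from $\ba+i\bu_j$ to $\ba$. The vector $\ba+2\bu_j$ is admissible. This is clear if $i=2$, and if $i=1$ its entries sum to at most $|K|+|e|+1$. Hence $w(\ba)\le2$ and $\delta_w(\ba,j)\le4\alpha$.

Passing from $w$ to $w'$ leaves $D$ unchanged, because $j\notin e$. It multiplies $X$ by at most $d^{-2^k}$, because $O(\ba)$ has at most $2^k$ edges of type $e$. So~\eqref{eq:defect} gives $|w'(\ba+i\bu_j)-w'(\ba)|\le10d^{-2^k}\sqrt\alpha$. After at most $|K\setminus e|$ steps we reach a vector supported on $e$.
\end{proof}

\subsection{Inheritance of regularity}

\begin{lemma}\label{lem:link}
Let $|K|\le k$ and $j\notin K$, and suppose that $\err_{K\cup\{j\}}(w)\le\alpha$, where $0<\alpha\le(5k)^{-4}$. Then the vertices $v\in V_j$ with $\err_K(w^v)>5k\alpha^{1/4}$ have mass at most $k3^{k+1}\sqrt\alpha$.
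\end{lemma}

\begin{proof}
For $\ba\in\{0,1,2\}^K$ we have $\sum_v\mu(v)w^v(\ba)=w(\ba+\bu_j)$. Thus for each of the at most $k3^{k-1}$ pairs $(\ba,i)$ with $i\in K$ and $a_i=0$,
\[
\sum_{v\in V_j}\mu(v)\,\delta_{w^v}(\ba,i)=\delta_w(\ba+\bu_j,i)\le4\alpha\,.
\]
Defects are non-negative, so by Markov's inequality they are all at most $\sqrt\alpha$ for every $v$ outside a set of the stated mass. For such $v$, start from $w^v(\mathbf0)=1$ and introduce the non-zero entries of $\ba$ one at a time. By~\eqref{eq:defect}, each step changes the count by at most $5\alpha^{1/4}$, and in particular the count stays at most $2$ throughout.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inherit}]
Let $\sigma=(\eps+\eta)^{1/8}d_0^{-2^{k-1}}\le2^{-10k}\min\{\eps',1\}$, and let $w$ be the normalisation of $\Gam$, so that $\err_K(w)\le\eta$. Obtain $w_1$ from $w$ by using the weights $g/(d'p)$ on $V_K$. Obtain $w_2$ from $w_1$ by using $g/(dp)$ on $V_{[k]}$. By Lemma~\ref{lem:reg}, both $\err_K(w_1)$ and $\err_{[k]}(w_2)$ are at most $\alpha_1:=2^{k+3}(\eps+\eta)d_0^{-2^{k+1}}\le1$. By Lemma~\ref{lem:slice},
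\[
\err_K(w_2)\le11d_0^{-2^k}\sqrt{\alpha_1}\le(2^{k+1}\sigma)^4=:\alpha\,.
\]
Apply Lemma~\ref{lem:link} with this $\alpha$ to $w$ and to $w_2$, which agree on $V_0$. For $v$ outside a set of mass at most $2k3^{k+1}\sqrt\alpha\le\eps'/2\le\eps'\mu(V_0)$, both $\err_{[k]}(w^v)$ and $\err_{[k]}(w_2^v)$ are at most $\beta:=5k\alpha^{1/4}\le\min\{\eps',1\}/6$. For these $v$, and all $\ba\in\{1,2\}^k$,
\[
\cG_v\big(O(\ba)\big)=(1\pm3\beta)(dd')^{a_1\dotsm a_k}\,\Gam_v\big(O(\ba)\big)\,.
\]
Finally, $\cG\le\Gam$ forces $d,d'\le1+\eps$, so $(dd')^{a_1\dotsm a_k}\le2$. The cases $\ba=\bone$ and $\ba=\btwo$ give the required regularity.
\end{proof}

\section{Counting and embedding in regular subgraphs}\label{sec:count}

We work in the setting of Theorems~\ref{thm:count} and~\ref{thm:embed}, with $J=[m]$. For a subcomplex $S\subseteq H$, let $w_S$ be the weighting equal to $g/(dp)$ on the non-empty types in $S$, and to $\gam/p$ on the other non-empty types. Then $w_{\{\emptyset\}}$ is the normalisation of $\Gam$, and $w_H(H)=\cG(H)/\Pi$. Suppose that $e\in H\setminus S$ has size $\ell$ and that all its proper subsets lie in $S$. Then $w_{S\cup\{e\}}$ is a $d_\ell$-thinning of $w_S$ at $e$, and Lemma~\ref{lem:reg} shows that
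\begin{equation}\label{eq:add}
\err_e(w_S)\le\alpha\le1\quad\text{implies}\quad\err_e(w_{S\cup\{e\}})\le2^{\ell+1}\big(\alpha+2\eps_\ell d_\ell^{-2^\ell}\big)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By~\ref{thc1} we have $\err_J(w_{\{\emptyset\}})\le(m+k+1)\eta_0$. Add the non-empty edges of $H$ to $S$ one at a time, in order of size. By~\eqref{eq:add} and Lemma~\ref{lem:slice}, adding an edge of size $\ell$ turns a bound $\alpha\le1$ on $\err_J(w_S)$ into the bound
\[
2^{\ell+1}\big(\alpha+2\eps_\ell d_\ell^{-2^\ell}\big)+10m\,d_\ell^{-2^k}\sqrt\alpha\,.
\]
There are at most $2^m$ steps. Work backwards from the target $\err_J(w_H)\le\eta_k$. At a step of size $\ell$, the resulting requirements on $\alpha$ and $\eps_\ell$ depend only on $k,m,\eta_k$ and $d_\ell,\dots,d_k$. They are therefore met by our choice of constants, and $w_H(H)=w_H(\bone)=1\pm\eta_k$.
\end{proof}

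For the embedding lemma the number of steps must not depend on $m$, so we add many distant edges at once. Call $K\subseteq J$ \emph{local} if $|K|\le k+1$ and $K\subseteq N[i]$ for some $i$. A weighting $w$ living on $H$ is \emph{$\alpha$-hereditary} if there is a family of \emph{good} tuples, containing $\emptyset$, such that for every good $x$ of type $[t]$ with $0\le t<m$:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
\item\label{h1} $\err_K(w^x)\le\alpha$ for every local $K$ disjoint from $[t]$;
\item\label{h2} the vertices $v\in V_{t+1}$ for which $x\cup\{v\}$ is not good have $\mu^x$-mass at most $\alpha$.
\end{enumerate}
A set $M$ of non-empty edges of $H$ is \emph{scattered} if no $N[i]$ meets two of its members.

\begin{lemma}\label{lem:hered}
Given $k$, $\Delta$ and $d,\alpha'\in(0,1]$, there is $\alpha>0$ such that the following holds whenever $H^{(2)}$ has maximum degree at most $\Delta$. Let $w$ be $\alpha$-hereditary, and let $w'$ be obtained from $w$ by a $d$-thinning at each edge of a scattered set $M$. If $\err_e(w')\le\alpha$ for all $e\in M$, then $w'$ is $\alpha'$-hereditary.
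\end{lemma}

\begin{proof}
Let $L=k(\Delta+1)$, and choose $\alpha\ll\beta_0\ll\dots\ll\beta_L\ll\alpha'$, with $\alpha$ also small in terms of $d$. Declare a tuple $x$ of type $[t]$ good for $w'$ if it is good for $w$ and, for each $e\in M$,
\begin{equation}\label{eq:hits}
\err_{e\setminus[t]}(w'^x)\le\beta_h\,,\qquad\text{where }h=\big|N[e]\cap[t]\big|\le L\,.
\end{equation}
The empty tuple is good. Let $x$ be good for $w'$, with $t<m$. Observe that $w'^x$ arises from $w^x$ by a $d$-thinning at each non-empty set $e\setminus[t]$ with $e\in M$.

A local set $K$ disjoint from $[t]$ meets at most one edge of $M$. If it contains none of the thinned sets, then $\err_K(w'^x)=\err_K(w^x)\le\alpha$. If it contains the thinned set $e\setminus[t]$, then Lemma~\ref{lem:slice} gives
\begin{equation}\label{eq:local}
\err_K(w'^x)\le\beta_h+10(k+1)d^{-2^k}\sqrt\alpha\le2\beta_h\,.
\end{equation}
This proves~\ref{h1}.

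Now let $j=t+1$. The vertices $v\in V_j$ for which $x\cup\{v\}$ is not good for $w$ have mass at most $\alpha/d$ in $w'^x$. Embedding $j$ can break~\eqref{eq:hits} only if $j\in N[e]$ and $e\not\subseteq[j]$, and at most one $e\in M$ is of this kind. For that edge, $K=(e\setminus[t])\cup\{j\}$ is local, so~\eqref{eq:local} holds. By Lemma~\ref{lem:link}, for $v$ outside a set of mass $k3^{k+1}\sqrt{2\beta_h}$ we have
\[
\err_{e\setminus[j]}\big(w'^{\,x\cup\{v\}}\big)\le5k(2\beta_h)^{1/4}\le\beta_{h+1}\,,
\]
which is~\eqref{eq:hits} for $x\cup\{v\}$. The two exceptional masses sum to at most $\alpha'$, which proves~\ref{h2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
By Section~\ref{sec:norm}, the THC hypothesis makes $w_{\{\emptyset\}}$ a $(2k+2)\eta_0$-hereditary weighting. (At the last vertex, declare every extension good.) By greedy colouring, the edges of $H$ of each size $\ell\ge1$ can be split into $q=q(k,\Delta)$ scattered sets. Add these $kq$ sets to $S$ one at a time, in order of edge size.

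Consider a step which adds a set $M$ of edges of size $\ell$, after which we want $w_{S\cup M}$ to be $\alpha'$-hereditary. Let $\alpha$ be given by Lemma~\ref{lem:hered} with $d=d_\ell$. It suffices that $w_S$ be $\alpha''$-hereditary with $2^{\ell+1}(\alpha''+2\eps_\ell d_\ell^{-2^\ell})\le\min\{\alpha,1\}$. Indeed, each $e\in M$ is local, so~\ref{h1} for $x=\emptyset$ and~\eqref{eq:add} give $\err_e(w_{S\cup M})=\err_e(w_{S\cup\{e\}})\le\alpha$. Working backwards from the target $\eta_k/2$, the requirements at this step depend only on $k,\Delta,\eta_k$ and $d_\ell,\dots,d_k$. So our choice of constants ensures that $w_H$ is $(\eta_k/2)$-hereditary.

In $w_H$, each good tuple $x$ of type $[t]$ with $t<m$ has $\mu^x(V_{t+1})\ge1-\eta_k/2$ by~\ref{h1}. By~\ref{h2}, its good extensions have $\mu^x$-mass at least $1-\eta_k$. Applying~\eqref{eq:chain} $m$ times, we obtain $w_H(H)=\mu(V_J)\ge(1-\eta_k)^m$.
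\end{proof}

\section{Concluding remarks}

The definition of a good tuple in Section~\ref{sec:THC} does not refer to the order on $J$, and a good tuple can be extended at any unembedded index. So under the hypotheses of Theorem~\ref{thm:THC}, the order of embedding can be chosen adaptively, even by an adversary. The same proof counts all complexes with at most $c^*$ vertices in each good link, with no limit of four vertices per part.

For fixed $\Delta$ and $c^*$, our $\eta_0$ is polynomial in $\eta'$. The exponent is $3(L+1)$, which is large, and we have not tried to reduce it.

\end{document}
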